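# Description of Hochschild Cocycles on Measurable Operator Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a type I von Neumann algebra with a faithful normal semifinite trace $\tau$. We extend the description of derivations on $L(M,\tau)$ to Hochschild cocycles of all degrees, with no continuity assumption. Every $n$-cocycle is the sum of a spatial coboundary and a cocycle induced by a unique alternating $n$-derivation of the center. For finite $\tau$ this computes the whole Hochschild cohomology of $L(M,\tau)$. In contrast to degree one, the primitive cannot always be chosen measurable. We also construct a II$_1$ factor whose algebra of measurable operators has nonzero cohomology in every degree $n\ge2$, although all its derivations are inner.

**AMS Subject Classifications (2020):** 46L57, 46L51, 16E40, 03E75

**Key words:** von Neumann algebra, measurable operator, derivation, Hochschild cohomology, derived limit.

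## 1. Introduction

This paper extends the description of derivations on the algebra $L(M,\tau)$ of $\tau$-measurable operators to Hochschild cocycles of arbitrary degree.

The derivations of an algebra are its 1-cocycles, and the inner ones are its 1-coboundaries. Our cochains are arbitrary complex multilinear maps. This generality is needed already in degree one, since the nonzero derivations of the algebra $L^0$ of measurable functions [3, 13] are discontinuous.

Albeverio, Ayupov and Kudaybergenov [1] proved that for $M$ of type I each derivation on $L(M,\tau)$ is uniquely a sum $D_a+D_\delta$. Here $D_a$ is inner, and $D_\delta$ applies a derivation $\delta$ of the center to the matrix entries in the finite part of $M$. In [2] they treated the algebra $LS(M)$ of locally measurable operators. Derivations on $LS(M)$ were later shown to be inner for properly infinite $M$ by Ber, Chilin and Sukochev [4], and for $M$ of type II$_1$ by Ber, Kudaybergenov and Sukochev [5]. So degree one is completely understood. In higher degrees, the vanishing of the *bounded* cohomology of $M$ itself was recently announced in [16]; we do not use it. We know of no earlier computation of the higher algebraic cohomology of $L(M,\tau)$.

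The map $D_\delta$ has an analogue in each degree. An alternating $n$-derivation $\delta$ of $L^0$ defines a cocycle on matrices over $L^0$ by
$$c_\delta(a_1,\dots,a_n)_{ij}=\sum_{k_1,\dots,k_{n-1}}\delta\big((a_1)_{ik_1},(a_2)_{k_1k_2},\dots,(a_n)_{k_{n-1}j}\big).\tag{1}$$

We prove that for every type I algebra and every $n$, each $n$-cocycle on $L(M,\tau)$ equals $\partial f+c_\delta$ with a unique $\delta$ (Theorem 3.4). The values of $f$ are operators on the underlying Kaplansky–Hilbert module. They are locally measurable if $M$ is finite, and $\tau$-measurable if $\tau$ is finite.

The results in degree one suggest that $f$ can always be taken $\tau$-measurable, and that the cohomology vanishes when $M$ has no finite type I summand. We disprove both statements in every degree $n\ge 2$. The first fails for $L^\infty(\mathbb R)$ (Theorem 3.6), and the second for a nonseparable II$_1$ factor (Theorem 3.11). Under the continuum hypothesis (CH), degree two also fails for every infinite semifinite algebra, and every II$_1$ factor with property $\Gamma$, with separable predual (Theorem 3.8). Hence, under CH, finiteness of $M$ is exactly the condition for locally measurable primitives in the separable type I case.

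We do not know whether CH can be removed from Theorem 3.8. We also leave open the II$_1$ factors with separable predual and without property $\Gamma$, and the existence of $\tau$-measurable primitives for finite atomic algebras with infinite trace.

Several ideas are borrowed. Self-injectivity was used to dualize Hochschild homology by Thom [20]. Lemma 3.7 is modelled on the construction of outer automorphisms of the Calkin algebra [17, 8]. The test operators in Theorem 3.8 adapt the gliding hump arguments of [1, 5]. Lemma 3.10 adapts the recursion behind Mitchell's nonvanishing theorem for derived limits [15]; see also [6].

## 2. Preliminaries

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$ and center $Z(M)=L^\infty(\Omega)$. Put $Q=LS(M)$. The center of $Q$ is the regular ring $Z=L^0(\Omega)$. If $(\pi_i)$ are orthogonal central projections and $b_i\in Q$, then the *mixing* $\sum\pi_ib_i$ belongs to $Q$.

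An element $b\in Q$ lies in $L(M,\tau)$ if and only if $\tau(\chi_{(K,\infty)}(|b|))<\infty$ for some $K$. This trace then tends to zero as $K\to\infty$. In particular, $L(M,\tau)=Q$ when $\tau$ is finite. We call a subalgebra $A$ with $M\subset A\subset Q$ *intermediate*.

For $b\in L(M,\tau)$ and $t>0$, the singular numbers $\mu_t(b)$ are finite and do not increase under multiplication by contractions. They satisfy $\mu_{2t}(a+b)\le\mu_t(a)+\mu_t(b)$ and $\mu_t(b)\le\|b\|_1/t$ [7]. We shall also use the following fact.

**(F)** *For every $b\in Q$ there is a nonzero central projection $\pi$ with $\pi b\in L(M,\tau)$.*

Indeed, after cutting by a nonzero central projection, some $p=\chi_{(K,\infty)}(|b|)$ is finite. The trace is semifinite on the center $Z(M)p$ of the finite algebra $pMp$. So a further cut makes $\tau(p)$ finite.

For an $A$-bimodule $X$, let $C^n(A,X)$ be the space of $n$-linear maps $A^n\to X$, with $C^0(A,X)=X$. The differential
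$$\partial c(a_0,\dots,a_n)=a_0c(a_1,\dots,a_n)+\sum_{j=1}^n(-1)^jc(\dots,a_{j-1}a_j,\dots)+(-1)^{n+1}c(a_0,\dots,a_{n-1})a_n$$
defines the groups $H^n(A,X)$. A cocycle on a central summand extends by zero, and the extension is a coboundary only if the original cocycle is one. Thus counterexamples may be constructed on a central summand.

Put $\operatorname{Alt}c(a_1,\dots,a_n)=\sum_\sigma\operatorname{sgn}(\sigma)\,c(a_{\sigma(1)},\dots,a_{\sigma(n)})$. For commuting $a_0,\dots,a_n$ one has
$$\operatorname{Alt}(\partial c)(a_0,\dots,a_n)=\sum_{j=0}^n(-1)^j\big[a_j,\operatorname{Alt}c(a_0,\dots,\widehat{a_j},\dots,a_n)\big].\tag{2}$$

An *$n$-derivation* from $Z$ to a $Z$-module $Y$ is an $n$-linear map that is a derivation in each variable. Alternating $n$-derivations correspond to $Z$-linear maps $\Lambda^n\to Y$, where $\Lambda^n$ is the module of Kähler $n$-forms of $Z$ over $\mathbb C$. We write $\mathcal D^n(Z)$ for the space of those with values in $Z$. They are Hochschild cocycles. Since derivations kill idempotents, they commute with mixing in each variable, and so are determined by their values on $Z(M)$.

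Now let $M$ be of type I, and let $z_f$ be the central projection of its finite part. Then $z_fQ=\prod_{m\ge1}\operatorname{Mat}_m(Z_m)$, where $z_fZ=\prod_m Z_m$ [2]. For $\delta\in\mathcal D^n(Z)$ with values in $z_fZ$, define $c_\delta$ by (1) on each factor and by zero on $(1-z_f)Q$. It is a cocycle on $Q$ whose restriction to $Z$ is $\delta$.

Fix an abelian projection $e$ with central support $1$. Then $eQe=Ze\cong Z$. Put
$$E=Qe,\qquad \mathcal L=\operatorname{End}_Z(E).$$
Left multiplication embeds $Q$ in $\mathcal L$. For homogeneous $M$, the module $E$ is the Kaplansky–Hilbert module $L^0(\Omega,H)$ of [1]. For finite $M$ we have $E=\prod_m Z_m^m$, and therefore $\mathcal L=Q$.

We shall use four known results.

**Theorem 2.1** [2]. *If $M$ is of type I$_\infty$, then all derivations on $LS(M)$ are inner.*

**Theorem 2.2** (Hochschild–Kostant–Rosenberg [10]; see [14]). *For a field $K\supset\mathbb C$, antisymmetrization identifies the Kähler $n$-forms of $K$ over $\mathbb C$ with the Hochschild homology $HH_n(K)$.*

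The theorem is usually stated for smooth algebras, and $K$ is a directed union of these.

**Theorem 2.3** (Goblot [9]). *If an inverse system of abelian groups is indexed by a directed set of cofinality at most $\aleph_k$, then its derived limits $\lim^p$ vanish for $p\ge k+2$.*

**Theorem 2.4** (see [12, Ch. II, §5]). *There are injections $\varphi_\alpha:\alpha\to\mathbb N$, for $\alpha<\omega_1$, such that $\varphi_\beta|_\alpha$ and $\varphi_\alpha$ differ at only finitely many points whenever $\alpha<\beta$.*

## 3. Main results

We first show that unbounded arguments can be ignored.

**Lemma 3.1.** *If $A$ is an intermediate algebra and $X$ is a unital $A$-bimodule, then restriction $H^n(A,X)\to H^n(M,X)$ is bijective for all $n$.*

Proof. Let $a=u|a|\in A$. Then $|a|=u^*a\in A$. Hence $s=(1+|a|)^{-1}\in M$ is invertible in $A$, and $a=(as)s^{-1}$ with $as\in M$. Using $|a^*|=au^*$, we write $a$ as a left fraction in the same way.

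So $A$ is a two-sided Ore localization of $M$. It is therefore flat over $M$ on both sides, and $A\otimes_MA=A$. The complex $A\otimes M^{\otimes n}\otimes A$, which computes $\operatorname{Tor}^M(A,A)$, is thus a free bimodule resolution of $A$. Its inclusion in the bar resolution of $A$ is a homotopy equivalence, and it induces the restriction map. ∎

Next we consider the center.

**Lemma 3.2.** (a) *A $Z$-submodule $Y$ of a Cartesian power of $Q$ is injective if it is closed under mixing.*

(b) *The map $c\mapsto\frac1{n!}\operatorname{Alt}c$ is an isomorphism $H^n(Z,Z)\to\mathcal D^n(Z)$.*

(c) *If $Z(M)$ is $\sigma$-finite and has no atoms, then it contains a bounded family $(x_i)$ of continuum many elements such that, for each $n$, the forms $dx_{i_1}\wedge\dots\wedge dx_{i_n}$, $i_1<\dots<i_n$, are $Z$-linearly independent.*

Proof. (a) Let $J$ be an ideal of $Z$ and let $\psi:J\to Y$ be $Z$-linear. Choose a maximal orthogonal family $(\pi_i)$ of nonzero projections in $J$. Put $\pi=\sum\pi_i$ and $y=\sum\pi_i\psi(\pi_i)$.

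The support of each $z\in J$ lies in $J$, so maximality gives $z=\pi z$. Hence $\psi(z)-zy$ is annihilated by $1-\pi$ and by every $\pi_i$. It is therefore zero, and Baer's criterion applies.

(b) By (a), $Z$ is self-injective, so $H^n(Z,Z)=\operatorname{Hom}_Z(HH_n(Z),Z)$. The localizations of $Z$ at maximal ideals are fields. Both Kähler forms and Hochschild homology commute with localization [14]. By Theorem 2.2, antisymmetrization $\Lambda^n\to HH_n(Z)$ is bijective. Its dual is $\operatorname{Alt}$.

(c) Take $s\in Z(M)$ with $0\le s\le1$ and no eigenvalues. Put $x_i=\exp(\lambda_is)$, where the $\lambda_i\in(0,1)$ are rationally independent. A nonzero polynomial in the $x_i$ is a nonzero analytic function of $s$, and so is invertible in $Z$. The $x_i$ are therefore algebraically independent in each residue field. The forms are then independent at each maximal ideal. ∎

For $M$ of type I, define $\rho:C^n(Q,\mathcal L)\to C^n(Z,Z)$ by
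$$\rho(c)(z_1,\dots,z_n)\,e=e\cdot\big(c(z_1,\dots,z_n)(e)\big).$$

**Lemma 3.3.** *The map $\rho$ induces isomorphisms $H^n(Q,\mathcal L)\to H^n(Z,Z)$.*

Proof. Regard $E$ as a module over $R=Q\otimes_{\mathbb C}Z$. Consider the bar resolutions of $E$ as a left $Q$-module and as a right $Z$-module:
$$P_n=Q\otimes Q^{\otimes n}\otimes E,\qquad P_n'=E\otimes Z^{\otimes n}\otimes Z.$$
In both, $Q$ acts on the first factor and $Z$ on the last.

By Lemma 3.2(a),
$$\operatorname{Ext}_R^j(P_n,E)=\operatorname{Ext}_Z^j(Q^{\otimes n}\otimes E,E)=0\qquad(j>0).$$
The modules $P_n'$ are projective over $R$, because $Qe$ is projective over $Q$. Thus both resolutions compute $\operatorname{Ext}_R(E,E)$. Moreover,
$$\operatorname{Hom}_R(P_n,E)=C^n(Q,\mathcal L),\qquad\operatorname{Hom}_R(P'_n,E)=C^n(Z,eE)=C^n(Z,Z).$$
The chain map $P'_n\to P_n$ given by
$$x\otimes z_1\otimes\dots\otimes z_n\otimes w\mapsto x\otimes z_1\otimes\dots\otimes z_n\otimes ew$$
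covers the identity of $E$ and induces $\rho$. ∎

We can now prove the decomposition theorem.

**Theorem 3.4.** *Let $M$ be of type I, let $A$ be $L(M,\tau)$ or any other intermediate algebra, and let $n\ge1$. Every cocycle $c\in C^n(A,Q)$ has the form*
$$c=\partial f+c_\delta,\tag{3}$$
*where $f\in C^{n-1}(A,\mathcal L)$ and $\delta\in\mathcal D^n(Z)$ takes values in $z_fZ$. The map $\delta$ is unique, and it equals $\frac1{n!}\operatorname{Alt}c$ on $Z(M)$. If $M$ is finite, then $f$ takes values in $LS(M)$.*

Proof. By Lemma 3.1, restriction $H^n(Q,Q)\to H^n(A,Q)$ is bijective. So we may assume that $A=Q$. Put $\delta=\frac1{n!}\operatorname{Alt}\rho(c)\in\mathcal D^n(Z)$.

For $z\in Z$ define
$$\iota_zc(a_1,\dots,a_{n-1})=\sum_{j=0}^{n-1}(-1)^jc(a_1,\dots,a_j,z,a_{j+1},\dots,a_{n-1}).$$
Since $z$ is central, expansion gives $\partial\iota_z=-\iota_z\partial$. Hence, for $z_1,\dots,z_{n-1}\in Z$, the map
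$$D(a)=(\iota_{z_{n-1}}\cdots\iota_{z_1}c)(a)=\operatorname{Alt}c(z_1,\dots,z_{n-1},a)$$
is a derivation on $Q$. By Theorem 2.1 it is inner on $(1-z_f)Q$, so $(1-z_f)D(z)=0$ for $z\in Z$. It follows that $(1-z_f)\delta=0$, and $c_\delta$ is defined.

Now $\operatorname{Alt}\rho(c-c_\delta)=0$. By Lemmas 3.2(b) and 3.3, $c-c_\delta=\partial f$ with $f$ taking values in $\mathcal L$.

In any decomposition (3), identity (2) shows that $\operatorname{Alt}\partial f$ vanishes on $Z(M)$. This gives the formula for $\delta$ and its uniqueness. Finally, $\mathcal L=Q$ for finite $M$. ∎

For $n=1$, the map $c_\delta$ is the derivation $D_\delta$ of [1].

**Corollary 3.5.** *If $M$ is finite of type I, then $H^n(LS(M),LS(M))\cong\mathcal D^n(Z)$ for all $n\ge1$. If $\tau$ is finite, the same holds for $L(M,\tau)$. These groups all vanish when $Z(M)$ is atomic, and are all nonzero otherwise.*

Proof. The isomorphism is Theorem 3.4. An $n$-derivation vanishes on each atom. On a $\sigma$-finite summand without atoms, Lemma 3.2(a) and (c) give a nonzero $Z$-linear map $\Lambda^n\to Z$. ∎

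In degree one, the primitive in (3) can be chosen in $L(M,\tau)$ whenever $c$ takes values there [1, 2]. We now show that higher degrees behave differently. We begin with finite algebras carrying an infinite trace, such as $L^\infty(\mathbb R)$.

**Theorem 3.6.** *Let $M$ be finite of type I, and suppose that $\tau$ is infinite on the nonatomic part of $Z(M)$. Put $A=L(M,\tau)$. For every $n\ge2$ there is a cocycle $c\in C^n(A,A)$ with $\delta=0$ that does not belong to $\partial C^{n-1}(A,A)$.*

Proof. The trace is semifinite on $Z(M)$. Passing to a summand, we may assume that $Z(M)$ has no atoms and that $1=\sum_{k\in\mathbb N}\pi_k$, with central projections of trace $1$. Note that $\pi_kQ\subset A$.

Put $m=n-1$. From the family in Lemma 3.2(c), choose distinct elements $x_\xi$ $(\xi<\omega_1)$ and $y_1,\dots,y_{m-1}$. Write $y=(y_1,\dots,y_{m-1})$.

The countably supported families in $Z^{\omega_1}$ form a module closed under mixing, since $Z(M)$ is $\sigma$-finite. This module is injective by Lemma 3.2(a). Hence there are $\theta_\xi\in\mathcal D^m(Z)$, $\xi<\omega_1$, with two properties:

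- $\theta_\xi(x_\eta,y)$ equals $1$ for $\xi=\eta$ and $0$ otherwise;
- on any given $m$-tuple, only countably many $\theta_\xi$ are nonzero.

With $\varphi_\alpha$ as in Theorem 2.4, put
$$\delta_\alpha=\sum_{\xi<\alpha}\varphi_\alpha(\xi)\,\pi_{\varphi_\alpha(\xi)}\theta_\xi\in\mathcal D^m(Z).$$

A tuple $a\in A^m$ has only countably many matrix entries. So for all sufficiently large $\alpha<\beta$, the difference $c_{\delta_\alpha}(a)-c_{\delta_\beta}(a)$ is supported on finitely many $\pi_k$, and it lies in $A$. The eventual value of $c_{\delta_\alpha}(a)+A$ therefore defines a cocycle in $C^m(A,Q/A)$. Lift it to $f\in C^m(A,Q)$ and put $c=\partial f$. Then $c$ takes values in $A$, and its $n$-derivation is zero.

Suppose that $c=\partial g$ with $g\in C^m(A,A)$. Let $\delta'$ be the $m$-derivation associated with the cocycle $f-g$ by Theorem 3.4. For each $z\in Z(M)^m$ we have
$$\delta'(z)-\delta_\beta(z)\in A\quad\text{for all sufficiently large }\beta.\tag{4}$$
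In particular $u_\xi=\delta'(x_\xi,y)\in A$. Since $\omega_1$ is uncountable, there are $K$ and a countably infinite set $S\subset\omega_1$ such that
$$\tau(\chi_{(K,\infty)}(|u_\xi|))\le\tfrac12\qquad(\xi\in S).$$

Take $\alpha>\sup S$ and put $x=\sum_{\xi\in S}\pi_{\varphi_\alpha(\xi)}x_\xi\in Z(M)$. Fix $\beta\ge\alpha$. For all but finitely many $\xi\in S$, with $k=\varphi_\alpha(\xi)$,
$$\pi_k\big(\delta'(x,y)-\delta_\beta(x,y)\big)=\pi_k(u_\xi-k).$$
This element has modulus at least $k-K$ on a projection of trace at least $1/2$. Infinitely many $k$ occur, so $\delta'(x,y)-\delta_\beta(x,y)\notin A$. This contradicts (4). ∎

For infinite algebras we shall show that even a locally measurable primitive may fail to exist. Call a subalgebra of $M$ *small* if its linear dimension is countable. Let $X\subset Q$ be a Banach $M$-bimodule. For small $N$, let $V(N)$ be the closure of the inner derivations $N\to X$ under pointwise norm convergence.

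**Lemma 3.7.** *Assume CH, and let $M$ have separable predual. Suppose that there is a small subalgebra $N_0$ with the following property.*

$(*)$ *For every small $N\supset N_0$ there are $v\in V(N)$ and $x\in M$ such that $v|_{N_0}$ does not extend to a $Q$-valued derivation on the algebra generated by $N_0$ and $x$.*

*Then some cocycle $c\in C^2(M,X)$ is a coboundary on every small subalgebra, but does not belong to $\partial C^1(M,Q)$.*

Proof. Both $M$ and $Q$ have cardinality $\aleph_1$. Enumerate $M$ as $(a_\xi)_{\xi<\omega_1}$, and the linear maps $N_0\to Q$ as $(g_\xi)_{\xi<\omega_1}$. We construct increasing small algebras $N_\alpha$ and linear maps $f_\alpha:N_\alpha\to X$, starting with $f_0=0$, such that
$$f_\beta|_{N_\alpha}-f_\alpha\in V(N_\alpha)\qquad(\alpha<\beta).\tag{5}$$

At a successor step, apply $(*)$ to $N_\xi$, and let $N_{\xi+1}$ be generated by $N_\xi$, $x$ and $a_\xi$. For at least one $\varepsilon\in\{0,1\}$, the map $g_\xi-(f_\xi+\varepsilon v)|_{N_0}$ does not extend to a derivation $N_{\xi+1}\to Q$. Otherwise the difference of the two extensions would extend $v|_{N_0}$. For this $\varepsilon$, let $f_{\xi+1}$ be any linear extension of $f_\xi+\varepsilon v$.

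At a limit step, take $\alpha_j\uparrow\alpha$ and put $N_\alpha=\bigcup_j N_{\alpha_j}$. Fix a linear basis $(b_i)$ of $N_\alpha$. By (5), there are $t_j\in X$ such that
$$\|(f_{\alpha_{j+1}}-f_{\alpha_j}-\partial t_j)(b_i)\|\le2^{-j}\quad\text{whenever } i\le j \text{ and } b_i\in N_{\alpha_j}.$$
The maps $f_{\alpha_j}-\partial(t_1+\dots+t_{j-1})$ converge pointwise on $N_\alpha$. Their limit $f_\alpha$ satisfies (5), because the spaces $V$ are closed.

By (5), the cocycles $\partial f_\alpha$ are restrictions of a single cocycle $c$ on $M=\bigcup N_\alpha$. Every small subalgebra lies in some $N_\alpha$. If $c=\partial g$, then $g|_{N_0}=g_\xi$ for some $\xi$. But then $g-f_{\xi+1}$ is a derivation on $N_{\xi+1}$, contrary to the choice of $\varepsilon$. ∎

**Theorem 3.8.** *Assume CH, and let $M$ be semifinite with separable predual. Suppose that $M$ is not finite, or that it is a II$_1$ factor with property $\Gamma$. Then there is a 2-cocycle on $L(M,\tau)$ with values in $L(M,\tau)$, symmetric on $Z(M)$, which is not the coboundary of any $LS(M)$-valued cochain.*

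Proof. By Lemmas 3.1 and 3.7 and identity (2), it suffices to verify $(*)$ with $X=M$ or $X=L^2(M,\tau)$.

*The infinite case.* Take $X=M$. Passing to a summand, write $M=P\bar\otimes B(\ell^2)$ with $P$ finite [19]. Property $(*)$ does not depend on the trace. So we may use $\tau=\tau_P\otimes\operatorname{Tr}$, where $\tau_P$ is a faithful normal tracial state. Let $N_0$ be spanned by $1$ and the matrix units $e_{ij}$ of $B(\ell^2)$.

Given $i$, a finite set $F\subset M$ and $\varepsilon>0$, there is $h\in M$ with
$$0\le h\le1,\qquad he_{ii}=e_{ii},\qquad\tau(h)<\infty,\qquad\|[h,a]\|\le\varepsilon\quad(a\in F).$$
To see this, take a finite set $U=U^*$ of unitaries whose span contains $F$. Put
$$p_0=e_{ii},\qquad p_{j+1}=p_j\vee\bigvee_{u\in U}up_ju^*,\qquad h=l^{-1}(p_0+\dots+p_{l-1}).$$
Then $uhu^*\le h+l^{-1}$ for all $u\in U$. Since $U=U^*$, this gives $\|[h,u]\|\le l^{-1}$, and it remains to take $l$ large.

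Let $(a_j)$ span a small algebra $N\supset N_0$. We choose indices $i_1<m_1<i_2<m_2<\cdots$ and positive elements $H_k$ of finite trace, writing $y_k=e_{i_km_k}$. Step $k$ has three parts.

1. Choose $i_k$ with $\sum_{j<k}\tau(e_{i_ki_k}H_j)\le1$.
2. Put $H_k=kh$, where $he_{i_ki_k}=e_{i_ki_k}$ and $\|[H_k,a]\|\le2^{-k}$ for $a=a_1,\dots,a_k,y_1,\dots,y_{k-1}$.
3. Choose $m_k$ with $\sum_{j\le k}\tau(e_{m_km_k}H_j)\le1$.

Then $v=\sum_j[H_j,\cdot\,]$ belongs to $V(N)$. Put $b_k=e_{1i_k}v(y_k)e_{m_k1}$. We have
$$b_k-ke_{11}=\sum_{j<k}e_{1i_k}H_je_{i_k1}-\sum_{j\le k}e_{1m_k}H_je_{m_k1}+\sum_{j>k}e_{1i_k}[H_j,y_k]e_{m_k1},$$
so $\|b_k-ke_{11}\|_1\le3$.

Let $x$ be the partial isometry $\sum_ky_k$. Suppose that a derivation $D$ extends $v|_{N_0}$ to $x$. For $p=e_{i_ki_k}$ and $q=e_{m_km_k}$ we have $px=xq=y_k$ and $pD(p)p=qD(q)q=0$. Differentiating $y_k=pxq$ gives $pv(y_k)q=pD(x)q$. Hence $b_k=e_{1i_k}D(x)e_{m_k1}$.

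Choose $\pi$ for $D(x)$ by (F), and take $0<2t<\tau(\pi e_{11})$. Then for all $k$,
$$k=\mu_{2t}(k\pi e_{11})\le\mu_t(\pi D(x))+3/t,$$
which is impossible.

*The case of property $\Gamma$.* Normalize $\tau$ and take $X=L^2(M,\tau)$. By Popa's theorem [18], $M$ contains increasing unital matrix algebras $F_m$ whose union $N_0$ has trivial relative commutant. Let $\mathcal E_m$ be averaging under conjugation by the unitary group of $F_m$. Then $\mathcal E_m(b)\to\tau(b)1$ in $L^2$ for each $b\in M$.

Given $m$, a finite set $F\subset M$ and $\varepsilon>0$, we claim that there are $m'>m$ and unitaries $h\in M$, $y\in F_m'\cap F_{m'}$, $w\in F_{m'}$ with
$$\|[h,a]\|_2\le\varepsilon\quad(a\in F),\qquad\|[[h,y],w]\|_2\ge\tfrac14.\tag{6}$$
Property $\Gamma$ gives a unitary $h$ of trace zero that satisfies the first condition and $\|h-\mathcal E_mh\|_2\le\frac18$. Let $\mathcal E'$ be averaging over the unitaries of $F_m'\cap F_{m'}$. Since $\mathcal E'\mathcal E_m=\mathcal E_{m'}$, we have $\|\mathcal E'h\|_2\le\frac12$ for large $m'$. So some $y$ satisfies $\|[h,y]\|_2\ge\frac12$. This commutator has trace zero. After enlarging $m'$, we get $\|\mathcal E_{m'}[h,y]\|_2\le\frac14$, and this yields $w$.

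Again let $(a_j)$ span $N$. Put $s_0=1$ and define
$$\varepsilon_k=2^{-k}/s_{k-1},\qquad\lambda_k=ks_{k-1}/\varepsilon_k,\qquad s_k=s_{k-1}+\lambda_k.$$
Starting with $m_1=1$, apply (6) with $m=m_k$ to obtain $m_{k+1},h_k,y_k,w_k$. Write $x_k=\sum_{j\le k}\varepsilon_jy_j$. At step $k$ we require
$$\lambda_k\|[h_k,a]\|_2\le2^{-k}$$
for $a=a_1,\dots,a_k$ and for $a=x_j,w_j$ with $j<k$.

Put $v=\sum_k\lambda_k[h_k,\cdot\,]\in V(N)$ and $x=\lim x_k$. Then
$$\|x-x_k\|\le s_k^{-1},\qquad\|v(w_k)\|_2\le2s_k,\qquad\|v(x_k)-\lambda_k\varepsilon_k[h_k,y_k]\|_2\le2s_{k-1}.$$

Suppose that $D$ extends $v|_{N_0}$ to $x$. Differentiating $[x-x_k,w_k]=0$ gives
$$[D(x),w_k]=[v(x_k),w_k]-[x-x_k,v(w_k)].$$
Since $\lambda_k\varepsilon_k=ks_{k-1}$, it follows that
$$\big\|(ks_{k-1})^{-1}[D(x),w_k]-[[h_k,y_k],w_k]\big\|_2\le8/k.$$
The first term tends to zero in measure, and hence so does the second. The second is bounded in operator norm, so it tends to zero in $L^2$. This contradicts (6). ∎

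Theorems 3.4, 3.6 and 3.8 together give the following.

**Corollary 3.9.** *Assume CH, and let $M$ be of type I with separable predual. Consider cocycles of all degrees on $L(M,\tau)$ with values in $L(M,\tau)$.*

(a) *They all admit a decomposition (3) with locally measurable $f$ if and only if $M$ is finite.*

(b) *If $Z(M)$ has no atoms, they all admit one with $\tau$-measurable $f$ if and only if $\tau$ is finite.*

*In each case, the condition in degree two implies it in all degrees.*

Finally we turn to type II, and no longer assume CH. For a cardinal $\kappa$, let $R_\kappa$ be the tracial tensor product of copies of $\operatorname{Mat}_2(\mathbb C)$ indexed by the ordinals $1\le i<\kappa$. Let
$$M=N\bar\otimes R_\kappa,$$
where $N$ is $\sigma$-finite and semifinite. Choose anticommuting self-adjoint unitaries $x_i,y_i$ in the $i$-th factor. Define commuting idempotent maps on $Q$ by
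$$P_i(b)=\tfrac12(b-y_iby_i),\qquad P_S=\prod_{i\in S}P_i\quad(S\text{ finite}).$$

Each $b\in M$ lies in the algebra generated by $N$ and countably many tensor factors. This follows by expanding $b$ in the GNS space of a faithful normal product state. Elements of $Q$ are fractions of elements of $M$. So for each $b\in Q$, only countably many $P_i(b)$ are nonzero.

Let $I\subset[1,\kappa)$. We identify finite sets of ordinals with increasing tuples, and write $d$ for the simplicial coboundary (the alternating sum over omitted entries). For $Q$-valued functions on the $p$-element subsets of $I$, write $\omega\equiv\omega'$ if $P_S\omega(S)=P_S\omega'(S)$ for all $S$. Call $\omega$ *null* if $\omega\equiv d\eta$ for some $\eta$.

Let $W_\alpha(I)$ be the unital algebra generated by the $x_i$ with $i\in I$ and $i>\alpha$. A *$p$-cochain on $I$* assigns an element $t(\alpha_0,\dots,\alpha_p)\in W_{\alpha_0}(I)$ to each $\alpha_0<\dots<\alpha_p$ in $I\cup\{0\}$. With the differential $d$, these cochains form the standard complex computing $\lim^p_\alpha W_\alpha(I)$ [11].

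**Lemma 3.10.** *If $n\ge1$ and $I$ has cofinality $\omega_{n-1}$, then there is an $n$-cocycle $t$ on $I$ such that $S\mapsto t(0,S)$ is not null.*

Proof. We may assume that $I$ has order type $\omega_{n-1}$. Indeed, let $J\subset I$ be cofinal of that type. A cocycle on $J$ pulls back to $I$ along the map $\alpha\mapsto\min\{j\in J\cup\{0\}:j\ge\alpha\}$, with the value zero on tuples having repetitions. Restriction to $J$ recovers the original cocycle.

For $n=1$ and $I=\{i_1<i_2<\cdots\}$, put
$$t(\alpha,\beta)=\sum_{\alpha<i_j\le\beta}jx_{i_j}.$$
If $t(0,\cdot)$ were null, some $b\in Q$ would satisfy $P_{i_j}b=jx_{i_j}$ for all $j$. Take $\pi$ as in (F) and $0<2\varepsilon<\tau(\pi)$. Then $j=\mu_{2\varepsilon}(j\pi x_{i_j})\le\mu_\varepsilon(\pi b)$ for all $j$, which is impossible.

Let $n\ge2$, and write $I_\beta=I\cap\beta$. We define $t$ by recursion on its last argument $\beta\in I$, using only the $x_i$ with $i\le\beta$. The part already defined is an $n$-cocycle on $I_\beta$. Since $|I_\beta|\le\aleph_{n-2}$, Theorem 2.3 shows that it equals $ds_\beta$ for an $(n-1)$-cochain $s_\beta$ on $I_\beta$.

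If $I_\beta$ has cofinality $\omega_{n-2}$, let $r_\beta$ be the $(n-1)$-cocycle on $I_\beta$ given by induction. Otherwise put $r_\beta=0$. Set
$$t(\alpha_0,\dots,\alpha_{n-1},\beta)=(-1)^ns_\beta(\alpha_0,\dots,\alpha_{n-1})+r_\beta(\alpha_0,\dots,\alpha_{n-1})x_\beta.$$
On tuples ending in $\beta$ we have $dt=(-1)^nds_\beta+(dr_\beta)x_\beta+(-1)^{n+1}t=0$. So the recursion continues.

Suppose that $t(0,\cdot)\equiv d\eta$. Each value of $\eta$ is killed by all but countably many $P_i$, and $\omega_{n-1}$ is regular and uncountable. We can therefore choose an increasing sequence $(\beta_\nu)_{\nu<\omega_{n-2}}$ in $I$ such that $P_i\eta(T)=0$ whenever $T\subset I_{\beta_\nu}$, $i\in I$ and $i\ge\beta_{\nu+1}$.

Let $\beta$ be the least element of $I$ above this sequence. Then $I_\beta$ has cofinality $\omega_{n-2}$, and $P_\beta\eta(T)=0$ for all $T\subset I_\beta$. Evaluate $t(0,\cdot)\equiv d\eta$ at $S\cup\{\beta\}$, where $S\subset I_\beta$, and multiply on the right by $x_\beta$. Since $P_\beta s_\beta=0$, we obtain
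$$r_\beta(0,\cdot)\equiv d\eta',\qquad\text{where }\eta'(T)=P_\beta\big(\eta(T\cup\{\beta\})\big)x_\beta.$$
This contradicts the choice of $r_\beta$. ∎

**Theorem 3.11.** *Let $M=N\bar\otimes R_\kappa$ be as above, with $n\ge2$ and $\kappa\ge\aleph_{n-1}$. Then $H^n(A,A)\ne0$ for every intermediate algebra $A$, in particular for $L(M,\tau)$ and $LS(M)$.*

Proof. By Lemma 3.1, it suffices to find a cocycle $c\in C^n(M,M)$ outside $\partial C^{n-1}(M,Q)$.

Put $I=[1,\omega_{n-1})$. For $\alpha<\omega_{n-1}$, let $B_\alpha$ be the von Neumann algebra generated by $N$ and the tensor factors with indices outside $(\alpha,\omega_{n-1})$. These algebras increase and their union is $M$. Moreover, $W_\alpha(I)$ commutes with $B_\alpha$.

Let $K^{p,q}$ consist of the families $u(\alpha_0,\dots,\alpha_p)\in C^q(B_{\alpha_0},M)$, indexed by $\alpha_0<\dots<\alpha_p<\omega_{n-1}$. It carries commuting differentials $d$ and $\partial$. Each row
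$$0\to C^q(M,M)\to K^{0,q}\xrightarrow{d}K^{1,q}\xrightarrow{d}\cdots$$
is exact. To see this, choose a linear basis of $M^{\otimes q}$ containing a basis of each $B_\alpha^{\otimes q}$. The row then splits as a product of augmented cochain complexes of nonempty full simplices.

The cocycle $t$ of Lemma 3.10 belongs to $K^{n,0}$ and satisfies $dt=\partial t=0$. By exactness, there are $u_q\in K^{n-1-q,q}$ for $0\le q\le n-1$, and a cocycle $c\in C^n(M,M)$, with
$$du_0=t,\qquad du_{q+1}=\partial u_q,\qquad\partial u_{n-1}=c.\tag{7}$$

For a Hochschild $q$-cochain $g$, put
$$\widehat g(i_1,\dots,i_q)=2^{-q}y_{i_1}\cdots y_{i_q}\operatorname{Alt}g(y_{i_1},\dots,y_{i_q}).$$
Since $y_i[y_i,b]=2P_ib$, identity (2) gives $\widehat{\partial g}\equiv d\widehat g$. For $u\in K^{p,q}$ define
$$\langle u\rangle(i_1,\dots,i_{p+q})=\widehat{u(i_q,\dots,i_{p+q})}\,(i_1,\dots,i_q),\qquad\text{with }i_0=0.$$
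We claim that
$$d\langle u\rangle\equiv\langle\partial u\rangle-(-1)^q\langle du\rangle.\tag{8}$$
Evaluate the left side at $(i_1,\dots,i_{p+q+1})$, and put
$$w=\widehat{u(i_{q+1},\dots,i_{p+q+1})}\,(i_1,\dots,i_q).$$
The terms omitting one of $i_1,\dots,i_q$ sum to $\langle\partial u\rangle-(-1)^qw$, up to $\equiv$. The remaining terms sum to $(-1)^{q-1}(\langle du\rangle-w)$. The two multiples of $w$ cancel, which proves (8).

By (7) and (8), the function $\langle t\rangle=t(0,\cdot)$ differs from $\pm\langle c\rangle=\pm\widehat c$ by a null function. If $c=\partial g$ with $g\in C^{n-1}(M,Q)$, then $\widehat c\equiv d\widehat g$ is null. This contradicts Lemma 3.10. ∎

Combining Theorem 3.11 with [5], we obtain our last result.

**Corollary 3.12.** *For the II$_1$ factor $M=R_{\aleph_\omega}$, every derivation on $L(M,\tau)$ is inner, while $H^n(L(M,\tau),L(M,\tau))\neq0$ for every $n\ge2$.*

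## References

1. S. Albeverio, Sh. A. Ayupov, K. K. Kudaybergenov, *Description of derivations on measurable operator algebras of type I*, arXiv:0710.3344.
2. S. Albeverio, Sh. A. Ayupov, K. K. Kudaybergenov, *Structure of derivations on various algebras of measurable operators for type I von Neumann algebras*, J. Funct. Anal. 256 (2009), 2917–2943.
3. A. F. Ber, V. I. Chilin, F. A. Sukochev, *Non-trivial derivations on commutative regular algebras*, Extracta Math. 21 (2006).
4. A. F. Ber, V. I. Chilin, F. A. Sukochev, *Continuous derivations on algebras of locally measurable operators are inner*, Proc. London Math. Soc. 109 (2014).
5. A. Ber, K. Kudaybergenov, F. Sukochev, *Derivations of Murray–von Neumann algebras*, J. Reine Angew. Math. 791 (2022).
6. M. Casarosa, C. Lambie-Hanson, *Simultaneously nonvanishing higher derived limits*, arXiv:2411.15856.
7. T. Fack, H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. 123 (1986).
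8. I. Farah, *All automorphisms of the Calkin algebra are inner*, Ann. of Math. 173 (2011).
9. R. Goblot, *Sur les dérivés de certaines limites projectives. Applications aux modules*, Bull. Sci. Math. 94 (1970).
10. G. Hochschild, B. Kostant, A. Rosenberg, *Differential forms on regular affine algebras*, Trans. Amer. Math. Soc. 102 (1962).
11. C. U. Jensen, *Les foncteurs dérivés de $\varprojlim$ et leurs applications en théorie des modules*, Lecture Notes in Math. 254, Springer, 1972.
12. K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
13. A. G. Kusraev, *Automorphisms and derivations on a universally complete complex $f$-algebra*, Siberian Math. J. 47 (2006).
14. J.-L. Loday, *Cyclic Homology*, Springer, 1992.
15. B. Mitchell, *The cohomological dimension of a directed set*, Canad. J. Math. 25 (1973).
16. OpenAI, *Vanishing of higher bounded Hochschild cohomology*, preprint, 2026, github.com/openai/math.
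17. N. C. Phillips, N. Weaver, *The Calkin algebra has outer automorphisms*, Duke Math. J. 139 (2007).
18. S. Popa, *On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors*, Invent. Math. 65 (1981).
19. M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
20. A. Thom, *$L^2$-cohomology for von Neumann algebras*, Geom. Funct. Anal. 18 (2008).
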